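\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Rr}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\zero}{\mathbf 0}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Integrability of Poisson brackets via Hamiltonian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Crainic and
Fernandes that a Poisson manifold integrates to a symplectic groupoid
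exactly when its monodromy groups are locally uniformly discrete. The
proof rests on one computation: Hamiltonian flows act on the solutions
of the cotangent homotopy equation. This gives explicit charts in which
cotangent homotopy becomes ordinary homotopy in a ball. We need neither
the integrability theorem for Lie algebroids, nor the Frobenius
theorem, nor Lie's theorems, nor a moment map.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \textbf{symplectic groupoid} is a Lie groupoid $\G$ over a manifold
$M$, with a symplectic form $\omega$ for which the graph of the product
is Lagrangian in $\G\times\G\times\overline{\G}$. It \textbf{integrates}
a given Poisson structure on $M$ if the target map $\t$ is
Poisson\footnote{In \cite{CF04} this is asked of the source map $\s$.
The two conventions differ by the sign of $\omega$.}. The basic question
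is:
\begin{itemize}
\item Which Poisson manifolds can be integrated?
\end{itemize}
Crainic and Fernandes answered it in \cite{CF04}. Their answer involves
the \textbf{Weinstein groupoid} $\Sigma(M)$ of cotangent paths up to
cotangent homotopy, and the \textbf{monodromy groups}
$\NN_x\subset T_x^*M$. Both are recalled below.

\begin{theorem}[Crainic--Fernandes]\label{main}
The following conditions on a Poisson manifold $M$ are equivalent:
\begin{enumerate}
\item[(i)] some symplectic groupoid integrates $M$;
\item[(ii)] $T^*M$ is the Lie algebroid of a Lie groupoid;
\item[(iii)] $\Sigma(M)$ is smooth;
\item[(iv)] the groups $\NN_x$ are locally uniformly discrete.
\end{enumerate}
\end{theorem}

The implication from (ii) to (i) goes back to Mackenzie and Xu
\cite{MaXu}. The proof of the theorem in \cite{CF04} relies on two
substantial results. One is the integrability theorem for Lie algebroids
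\cite{CF03} (see also \cite{CF11}). It is proved by letting a Lie algebra
of time-dependent sections act on the space of paths, integrating the
resulting distribution to a foliation, and studying a transversal. The
other is the theorem of Cattaneo and Felder \cite{CaFe} that this action
is Hamiltonian on a larger path space, so that $\Sigma(M)$ is a
symplectic quotient. A later approach first builds a local groupoid
\cite{CMS}, and then studies its associators and relates them to
monodromy \cite{FeMi}. The original route is the shortest complete one
that we know of.

Our purpose is to prove the theorem from the definitions, by a simpler
argument. We prove it in the strong form given in \cite{CF04}, which is
Theorem \ref{strong} below. The simplifications are the following.
\begin{enumerate}
\item[(a)] One identity (Lemma \ref{gauge}) replaces the calculus of
variations of paths, the Lie algebra action and the Frobenius theorem.
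Applied once, it moves any path to a zero path (Section \ref{paths}).
Applied $\dim M$ times, it gives charts in which homotopies are explicit
(Section \ref{develop}).
\item[(b)] The sufficiency of (iv) reduces to an estimate for small
periodic orbits, a countability argument and uniqueness for an ordinary
differential equation (Section \ref{monodromy}). It uses no holonomy, no
local groupoid and no integration of the isotropy Lie algebras.
\item[(c)] The symplectic form comes from one integration by parts at a
zero path, where the coefficients are constant (Section \ref{groupoid}).
\end{enumerate}
A Banach manifold of paths still appears, because (iii) is defined in
terms of it, but we use only elementary calculus on it.

Several ideas are borrowed. From \cite{CF03} we keep the general plan:
reduce to zero paths, compare with an exponential map, and show that a
small null-homotopic geodesic is constant, by period bounding \cite{Yo},
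and then central. Equation \eqref{ode} is a variant of the equation by
which Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} define their local
product. They use a Maurer--Cartan form given by an integral formula
\cite{Yu}, whereas ours imitates the classical coordinates of the second
kind. Other parametrizations of the solutions of Maurer--Cartan equations
appear in \cite{SeSi}. Our translations are finite gauge transformations
in the sense of \cite{CaFe}, with the boundary conditions dropped. The
2-form on paths is also from \cite{CaFe}, and a direct determination of
its kernel can be found in \cite[Section 2.6]{Ma}. Lemmas \ref{cdw} and
\ref{endpoint} are standard, and we include their proofs.

\begin{remark}[Conventions]
As in \cite{CF04}, the arrows of a Lie groupoid may form a non-Hausdorff
manifold, while $M$ and the $\s$-fibers are Hausdorff and $M$ is
paracompact. We may assume that $M$ is connected, hence second
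countable, and we put $n=\dim M$ and $I=[0,1]$. If $\Pi$ is the Poisson
tensor, we write $\#\al=\Pi(\al,\cdot)$ and $X_f=\#df=\{f,\cdot\}$. The
Lie algebroid $T^*M$ has anchor $\#$, and its bracket satisfies
$[df,\be]=\Lie_{X_f}\be$. On a symplectic manifold, $i_{X_f}\omega=df$.
The Lie algebroid of a Lie groupoid is defined by right-invariant vector
fields.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cotangent paths and Hamiltonian flows}\label{paths}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \textbf{cotangent path} is a $C^1$ map $a:I\to T^*M$ whose base path
$\gamma$ satisfies $\dot\gamma=\#a$. We set $\s(a)=\gamma(0)$ and
$\t(a)=\gamma(1)$, and we write $\zero_x$ for the constant path at the
zero covector $0_x$.

The cotangent paths form a second countable Banach manifold $P$, with
the $C^1$-topology. Given coordinates near $x$, a chart near $\zero_x$
sends $a$ to $\gamma(0)$ together with the components
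$(a_i)\in C^1(I,\Rr^n)$; one recovers $\gamma$ by solving
$\dot\gamma=\#a$. The translations defined below carry these charts to
all other points of $P$. A tangent vector at $\zero_x$ is a pair
\[ V=(v,\xi),\qquad v:I\to T_xM,\quad \xi:I\to T_x^*M,\quad \dot v=\#\xi, \]
in which $v(0)$ and $\xi$ are arbitrary. We abbreviate
$\hat\xi=\int_0^1\xi\,dt$.

Let $a(\eps,t)$ and $b(\eps,t)$ be covectors at $\gamma(\eps,t)$, with
$a$ of class $C^1$ and $b$ of class $C^1$ in $t$. The map
$a\,dt+b\,d\eps$ is a Lie algebroid morphism when, in local coordinates,
\begin{equation}\label{hom}
\partial_t\gamma=\#a,\qquad \partial_\eps\gamma=\#b,\qquad
\partial_tb-\partial_\eps a+\Pi'(a,b)=0,
\end{equation}
where $\Pi'(a,b)_k=\sum_{i,j}\partial_k\Pi^{ij}a_ib_j$. This system is
independent of the coordinates, so it is preserved by Poisson
diffeomorphisms $\phi$, which act on covectors by
$\phi_*=(d\phi^{-1})^*$. The last equation is a linear differential
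equation in $t$, so \emph{$b$ is determined by $a$ and $b(\eps,0)$}.

\begin{definition}\label{def:hom}
A $C^1$ family $a_\eps=a(\eps,\cdot)$, $\eps\in I$, of cotangent paths is
a \textbf{cotangent homotopy} if \eqref{hom} has a solution $b$ with
$b(\eps,0)=0$ and $b(\eps,1)=0$. We then write $a_0\sim a_1$. We denote
the quotient map by
\[ q:P\to\Sigma(M)=P/\!\sim, \]
and we call $\Sigma(M)$ \textbf{smooth} if it has a manifold structure
(necessarily unique) for which $q$ is a submersion.
\end{definition}

Remark \ref{conventions} compares this with the wording of \cite{CF04}.

For a smooth map $\tau:I\to I$, put $a^\tau=\dot\tau\,(a\circ\tau)$. If
$\tau$ also depends on $\eps$, the pair
$(\partial_t\tau\,a(\tau),\partial_\eps\tau\,a(\tau))$ solves
\eqref{hom}. Hence the class of $a^\tau$ depends only on $a$, $\tau(0)$
and $\tau(1)$. The reverse path $\bar a$ is obtained from $\tau(t)=1-t$.
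Fix a smooth $\kappa:I\to I$ equal to $0$ near $0$ and to $1$ near $1$.
When $\s(a_1)=\t(a_0)$, the concatenation $a_1\cdot a_0$ runs through
$a_0^\kappa$ and then $a_1^\kappa$, at double speed. Reversal and
concatenation are smooth operations which respect homotopy. They make
$\Sigma(M)$ a groupoid with units $q(\zero_x)$, by the same
reparametrizations as for the fundamental groupoid.

By a \textbf{Hamiltonian} we mean a $C^1$ curve $r\mapsto H_r$ in
$C^\infty(M)$, with supports in a fixed compact set. The flow $\phi^r$ of
$X_{H_r}$, with $\phi^0=\mathrm{id}$, consists of Poisson
diffeomorphisms. Everything that follows depends on the next computation.

\begin{lemma}\label{gauge}
Let $H$ be a Hamiltonian, and let $\tau(\eps,t)$ take values in its time
interval, with $\tau$ and $\partial_t\tau$ of class $C^1$. If $(a,b)$
solves \eqref{hom} over $\gamma$, then
\[ \tilde a=\phi^\tau_*a+\partial_t\tau\,dH_\tau,\qquad
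   \tilde b=\phi^\tau_*b+\partial_\eps\tau\,dH_\tau \]
solves \eqref{hom} over $\phi^\tau(\gamma)$.
\end{lemma}

\begin{proof}
The first two equations follow from the chain rule. We check the third
at a point where $\tau=r_0$. Pushing $(a,b)$ forward by $\phi^{r_0}$, and
replacing $\phi^r$ by $\phi^r\circ(\phi^{r_0})^{-1}$, we may assume that
$\phi^{r_0}=\mathrm{id}$. Let $h$ and $H''$ be the differential and the
Hessian matrix of $H_{r_0}$. For any covector $c$ we have, in components,
\[ \frac{d}{dr}\Big|_{r=r_0}\phi^r_*c=-\sum_j c_j\,d(\#h)^j
   =H''\#c-\Pi'(h,c). \]
Writing $\tau_t$, $\tau_\eps$, $\tau_{t\eps}$ for partial derivatives, we
find
\begin{align*}
\partial_t\tilde b&=\partial_tb+\tau_t\big(H''\#b-\Pi'(h,b)\big)
   +\tau_\eps H''\#(a+\tau_th)+S,\\
\partial_\eps\tilde a&=\partial_\eps a+\tau_\eps\big(H''\#a-\Pi'(h,a)\big)
   +\tau_tH''\#(b+\tau_\eps h)+S,
\end{align*}
with the same term $S=\tau_{t\eps}h+\tau_t\tau_\eps\,d(\partial_rH)$ in
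both lines. In the difference, $S$ and the Hessians cancel. What remains
is
\[ -\Pi'(a,b)-\tau_t\Pi'(h,b)-\tau_\eps\Pi'(a,h)=-\Pi'(\tilde a,\tilde b).
\qedhere \]
\end{proof}

Taking $\tau=t$, we see that the \textbf{translation}
\[ T_H:P\to P,\qquad (T_Ha)(t)=\phi^t_*a(t)+dH_t, \]
takes homotopies to homotopies. It is a diffeomorphism, whose inverse is
the translation by $-H_t\circ\phi^t$, and it satisfies $\s\circ T_H=\s$
and $\t\circ T_H=\phi^1\circ\t$.

\emph{Every cotangent path $a$ is a translate of a zero path.} Indeed,
choose finitely many compactly supported functions $f_i$ whose
differentials span $T^*M$ along $\gamma$. Write $a(t)=\sum c_i(t)\,df_i$
with $c_i$ of class $C^1$, and let $H_t=\sum c_i(t)f_i$. Then $\gamma$ is
an integral curve of $X_{H_t}$, so $a=T_H\zero_{\gamma(0)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The development of cotangent paths}\label{develop}
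%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we identify small cotangent paths with ordinary paths in
a ball. Fix $x\in M$, and compactly supported functions $x^1,\dots,x^n$
which are coordinates near $x$. Let $\phi_i^r$ be the flow of $X_{x^i}$.
For $y\in M$ and $u\in\Rr^n$, define a linear map $\theta_{y,u}$ from
$\Rr^n$ to the cotangent space at
$\phi_n^{u_n}\circ\dots\circ\phi_1^{u_1}(y)$ by
\[ \theta_{y,u}(w)=\sum_i w_i\,
   d\big(x^i\circ\phi_{i+1}^{-u_{i+1}}\circ\dots\circ\phi_n^{-u_n}\big). \]
Let $u(\eps,t)$ be $\Rr^n$-valued, with $u$ and $\partial_tu$ of class
$C^1$. Start from the solution $a=b=0_y$ of \eqref{hom}, and apply Lemma
\ref{gauge} with $H=x^i$ and $\tau=u_i$, for $i=1,\dots,n$ in turn. The
outcome is that
\begin{equation}\label{mc}
a=\theta_{y,u}(\partial_tu),\quad b=\theta_{y,u}(\partial_\eps u)
\qquad\text{solves \eqref{hom}.}
\end{equation}

In our coordinates, $\theta_{y,0}$ is the identity matrix. Choose an open
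neighborhood $U$ of $x$ and an open ball $B$ around $0\in\Rr^n$ so small
that, for $(y,u)\in U\times B$, the base point of $\theta_{y,u}$ lies in
the coordinate domain and $\theta_{y,u}$ is invertible. Let $\BB$ be the
convex set of $C^2$ paths $u:I\to B$ with $u(0)=0$, and consider the map
\[ U\times\BB\to P,\qquad (y,u)\mapsto a=\theta_{y,u}(\dot u). \]
We recover $y$ as $\s(a)$, and we recover $u$ from the components of $a$
by solving
\begin{equation}\label{ode}
\dot u=\theta_{y,u}^{-1}\big(a_1(t),\dots,a_n(t)\big),\qquad u(0)=0.
\end{equation}
Since solutions depend smoothly on parameters, our map is a
diffeomorphism onto an open neighborhood $\UU$ of $\zero_x$. We call $u$
the \textbf{development} of $a$, and we set
\[ \ell:\UU\to U\times B,\qquad \ell(a)=(y,u(1)). \]
This map is linear in the chart $(y,u)$, and it is a submersion.
Linearizing \eqref{ode} gives
\begin{equation}\label{dl}
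d\ell_{\zero_x}(v,\xi)=(v(0),\hat\xi\,).
\end{equation}

A \textbf{box} is a translate $T_H(\UU)$ of such a neighborhood, equipped
with the submersion $\ell\circ T_H^{-1}$, which we again denote by
$\ell$. The fibers of $\ell$ are the \textbf{plaques} of the box. The
boxes cover $P$.

\begin{proposition}\label{plaques}
A cotangent homotopy contained in a box stays in one plaque. Conversely,
each plaque is convex in the chart $(y,u)$, and its segments are
cotangent homotopies.
\end{proposition}

\begin{proof}
We may assume that the box is $\UU$. Let $a_\eps$ be a $C^1$ family in
$\UU$ with fixed source $y$, and let $u(\eps,\cdot)$ be the developments.
By \eqref{ode}, $u$ and $\partial_tu$ are $C^1$. By \eqref{mc}, the
solution of \eqref{hom} which vanishes at $t=0$ is
$b=\theta_{y,u}(\partial_\eps u)$. So $a_\eps$ is a homotopy if and only
if $u(\eps,1)$ is constant.
\end{proof}

The usual argument for the leaves of a foliation now gives:

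\begin{corollary}\label{countable}
A homotopy class meets at most countably many plaques of a given box.
\end{corollary}

\begin{proof}
Cover $P$ by countably many boxes, including the given one. Let $Q$ be a
plaque of one of them, and let $(\UU',\ell')$ be any of them. By
Proposition \ref{plaques}, $\ell'$ is locally constant on the second
countable space $Q\cap\UU'$. Hence $Q$ meets only countably many plaques.
Any homotopy can be cut into finitely many pieces, each contained in a
box and therefore in a plaque. Only countably many plaques can be reached
from a given one by such finite chains.
\end{proof}

\begin{remark}\label{conventions}
In \cite{CF04} homotopies are required to be $C^2$ in $\eps$. This gives
the same relation: we have just seen that homotopic paths are joined by
finitely many segments, and these can be parametrized as one smooth curve
in $P$. Also, in \cite{CF03,CF04} one first defines $b$ by the last
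equation of \eqref{hom} alone, written with a connection, and by
$b(\eps,0)=0$. This gives the same $b$, because the whole system has a
solution with $b(\eps,0)=0$ for every $C^1$ family with fixed source. To
see this at a given $\eps$, translate so that $a_\eps=\zero_x$, and take
$b=\int_0^t\partial_\eps a$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The monodromy groups and the exponential map}\label{monodromy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A homotopy may leave $\UU$ and return to a different plaque. We shall see
that this is the only obstruction to integrability. Accordingly, we
consider the condition
\begin{equation}\tag{$*_x$}\label{star}
a_0\sim a_1\ \Longrightarrow\ \ell(a_0)=\ell(a_1),\qquad
\text{for all $a_0,a_1$ in some neighborhood of $\zero_x$.}
\end{equation}
The opposite implication always holds, by Proposition \ref{plaques}.

The geodesics of a contravariant connection $\nabla$ on $T^*M$ are the
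cotangent paths which satisfy $\dot a_k=-\sum\Gamma^{ij}_ka_ia_j$, where
$\Gamma^{ij}_k$ are the Christoffel symbols. For a small covector $\al$,
let $E(\al)\in P$ be the geodesic with initial value $\al$. The
\textbf{exponential map} is $\exp_\nabla=q\circ E$.

\begin{lemma}\label{exp}
For any contravariant connection $\nabla$ defined near $x$, the map
$\ell\circ E$ is a local diffeomorphism at $0_x$. Condition \eqref{star}
holds if and only if $\exp_\nabla$ is injective near $0_x$.
\end{lemma}

\begin{proof}
The geodesic equation linearizes at $\zero_x$ to $\dot\xi=0$. So, by
\eqref{dl}, the differential of $\ell\circ E$ at $0_x$ is the identity.
It follows that every path $a$ close to $\zero_x$ lies in the plaque of
$E(\al)$ for a unique $\al$ close to $0_x$. Thus
$q=\exp_\nabla\circ(\ell\circ E)^{-1}\circ\ell$ near $\zero_x$. Since
$\ell$ is open, the second assertion follows.
\end{proof}

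In particular, \eqref{star} does not depend on the choice of the $x^i$.

The bracket of 1-forms induces a Lie bracket on $\gg_y=\Ker\#_y$. The
\textbf{monodromy group} $\NN_y$ consists of the central elements of
$\gg_y$ which, regarded as constant paths, are homotopic to $\zero_y$.
These groups are \textbf{uniformly discrete at $x$} if some neighborhood
of $0_x$ in $T^*M$ contains no non-zero element of any $\NN_y$. They are
\textbf{locally uniformly discrete} if this holds at every $x$.

\begin{proposition}\label{key}
Condition \eqref{star} holds if and only if the monodromy groups are
uniformly discrete at $x$.
\end{proposition}

\begin{proof}
We use the connection near $x$ with $\Gamma^{ij}_k=0$. For
$\al\in T_y^*M$, the path $E(\al)$ then has constant components $\al_i$,
and its base path $\gamma$ is the integral curve of
$Z=\sum\al_iX_{x^i}$ through $y$. If $\al\in\gg_y$, then $E(\al)$ is the
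constant path $\al$. Hence $\exp_\nabla(\al)=\exp_\nabla(0_y)$ for
$\al\in\NN_y$, and \eqref{star} implies uniform discreteness by Lemma
\ref{exp}.

We prove the converse in three steps. In the first two,
$\al\in T_y^*M$ is close to $0_x$ and satisfies $E(\al)\sim\zero_y$.
\vskip 5 pt

\emph{Step 1. The covector $\al$ lies in $\gg_y$.}

Homotopies fix end points, so $\int_0^1\dot\gamma\,dt=0$ in our
coordinates. Since $\al$ is small, $\|DZ\|\le\frac12$ along $\gamma$.
From $\dot\gamma(t)=\int_0^1(\dot\gamma(t)-\dot\gamma(r))\,dr$ and
$\ddot\gamma=DZ(\dot\gamma)$ we get
\[ \max|\dot\gamma|\le\max|\ddot\gamma|\le\tfrac12\max|\dot\gamma|. \]
Therefore $\#\al=\dot\gamma(0)=0$.
\vskip 5 pt

\emph{Step 2. The covector $\al$ is central, hence lies in $\NN_y$.}

Let $\be\in\gg_y$, and choose a compactly supported $f$ with $d_yf=\be$.
The flow $\phi^r$ of $X_f$ fixes $y$ and preserves homotopies. So the
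constant paths $\phi^r_*\al$ are all homotopic to $\zero_y$. For small
$r$, these covectors lie in an open set on which $\ell\circ E$ is
injective. By Corollary \ref{countable}, the continuous curve
$r\mapsto\phi^r_*\al$ takes only countably many values there, so it is
constant. Its derivative at $r=0$ is $-[\be,\al]$, which must therefore
vanish.
\vskip 5 pt

\emph{Step 3. Uniform discreteness at $x$ implies \eqref{star}.}

Let $a_0\sim a_1$ be close to $\zero_x$, with source $y$ and developments
$u_0$ and $u_1$. The path $c=\bar a_1\cdot a_0$ is also close to
$\zero_x$, and $c\sim\zero_y$. By Lemma \ref{exp}, we have
$\ell(c)=\ell(E(\al))$ for some $\al\in T_y^*M$ close to $0_x$. Then
$E(\al)\sim c\sim\zero_y$. The first two steps give $\al\in\NN_y$, and so
$\al=0_y$. This means that the development $u$ of $c$ satisfies
\[ u(0)=u(1)=0. \]
On $[0,\frac12]$, the paths $u(t)$ and $u_0(\kappa(2t))$ solve the same
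differential equation \eqref{ode}, and both vanish at $t=0$. On
$[\frac12,1]$, the paths $u(t)$ and $u_1(1-\kappa(2t-1))$ solve the same
equation, and both vanish at $t=1$. By uniqueness of solutions,
$u_0(1)=u(\frac12)=u_1(1)$. That is, $\ell(a_0)=\ell(a_1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The smooth and symplectic structures of $\Sigma(M)$}
\label{groupoid}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that, when \eqref{star} holds everywhere, the maps $\ell$ are
the charts of a symplectic groupoid.

\begin{proposition}\label{smooth}
$\Sigma(M)$ is smooth if and only if \eqref{star} holds for every $x$. In
that case $\dim\Sigma(M)=2n$, and $\Ker dq=\Ker d\ell$ at $\zero_x$.
\end{proposition}

\begin{proof}
If $q$ is a submersion, then $\zero_x$ has a neighborhood in $\UU$ which
meets each fiber of $q$ in a connected set. On such a set $\ell$ takes
countably many values, by Corollary \ref{countable}, so it is constant.
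This is \eqref{star}.

Conversely, assume \eqref{star} for all $x$. Using translations, we cover
$P$ by open sets $O$ with submersions $\ell:O\to\Rr^{2n}$, such that two
paths in $O$ are homotopic exactly when they have the same image under
$\ell$. Each $\ell$ induces a bijection from $q(O)$ onto the open set
$\ell(O)$. We must check that these charts are compatible.

We claim that if $a\sim a'$, then there is a smooth map $\psi$ from a
neighborhood of $a$ to $P$, with $\psi(a)=a'$ and $q\circ\psi=q$. If $a$
and $a'$ lie in the same $O$, compose $\ell$ with a local section of
$\ell$ through $a'$. In general, cut a homotopy into pieces which each
lie in some $O$, and compose the resulting maps.

Now let $a\in O$ and $a'\in O'$ be homotopic, and let $j$ be a local
section of $\ell$ through $a$. The change of charts is defined near
$\ell(a)$, where it equals the smooth map $\ell'\circ\psi\circ j$. So we
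have an atlas, in which $q$ is given by the submersions $\ell$.
\end{proof}

\begin{proposition}\label{symplectic}
If $\Sigma(M)$ is smooth, then it is a symplectic groupoid which
integrates $M$.
\end{proposition}

\begin{proof}
The maps $\s,\t:P\to M$ admit the section $y\mapsto\zero_y$. So they are
submersions at the zero paths and, by translation, everywhere. Using
local sections of $q$, we see that $\s$ and $\t$ are submersions on
$\Sigma(M)$, and that the groupoid operations are smooth. Suppose that a
sequence $g_k$ in $\s^{-1}(x)$ converges to both $g$ and $h$. Then
$\t(g)=\t(h)$, and the constant sequence $1_x=g_k^{-1}g_k$ converges to
$h^{-1}g$. Points are closed, so $g=h$. Thus the $\s$-fibers are
Hausdorff, and $\Sigma(M)$ is a Lie groupoid.

Let $\lambda=\sum p_i\,dx^i$ be the Liouville form of $T^*M$, let
$\mathrm{ev}_t(a)=a(t)$, and define forms on $P$ by
\[ \Lambda=\int_0^1\mathrm{ev}_t^*\lambda\;dt,\qquad \Omega=d\Lambda. \]
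For each $t$, the map $\al\mapsto\phi^t_*\al+dH_t$ preserves $d\lambda$.
So translations preserve $\Omega$, and it suffices to compute $\Omega$ at
$\zero_x$. Let $V=(v,\xi)$ and $W=(w,\eta)$ be tangent vectors there, and
put $b(t)=\int_0^t\xi$. Then $v=v(0)+\#b$ and
$\langle\eta,\#b\rangle=-\langle b,\dot w\rangle$, so
\[ \langle\xi,w\rangle-\langle\eta,v\rangle
   =\frac{d}{dt}\langle b,w\rangle-\langle\eta,v(0)\rangle. \]
Integrating over $I$, we obtain
\begin{equation}\label{form}
\Omega(V,W)=\langle\hat\xi,w(1)\rangle-\langle\hat\eta,v(0)\rangle.
\end{equation}
Here $w(1)$ and $\hat\eta$ can be prescribed independently. So $V$ lies
in the kernel of $\Omega$ exactly when $v(0)=0$ and $\hat\xi=0$. By
\eqref{dl} and Proposition \ref{smooth}, we have $\Ker\Omega=\Ker dq$ at
$\zero_x$, and by translation everywhere. Since $\Omega$ is closed and
the fibers of $q$ are connected, $\Omega=q^*\omega$ for a symplectic form
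$\omega$ on $\Sigma(M)$.

By a change of variables in the integral, $\Lambda$ is additive under
concatenation. Hence the product $m$ satisfies
\begin{equation}\label{mult}
m^*\omega=\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega.
\end{equation}
This says that the graph of $m$ is isotropic. It has dimension $3n$, so
it is Lagrangian.

Finally, let $f\in C^\infty(M)$, and take $V$ with $v(0)=0$ and
$\xi\equiv d_xf$. By \eqref{form}, $dq(V)$ is the value of
$X_{f\circ\t}$ at $1_x$. Its image under $d\t$ is $v(1)=X_f(x)$. So $\t$
is Poisson at the units. Each $T_H$ induces a symplectomorphism of
$\Sigma(M)$ which covers, through $\t$, the Poisson diffeomorphism
$\phi^1$. Hence $\t$ is Poisson everywhere.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The integrability criterion}\label{criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove the strong form of Theorem \ref{main}.

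\begin{theorem}[Crainic--Fernandes]\label{strong}
The following conditions on a Poisson manifold $M$ are equivalent:
\begin{enumerate}
\item[(i)] some symplectic groupoid integrates $M$;
\item[(ii)] $T^*M$ is the Lie algebroid of a Lie groupoid;
\item[(iii)] $\Sigma(M)$ is smooth;
\item[(iv)] for one (equivalently, every) contravariant connection
$\nabla$, the map $\exp_\nabla$ is injective on a neighborhood of the
zero section;
\item[(v)] the groups $\NN_x$ are locally uniformly discrete.
\end{enumerate}
When they hold, $\Sigma(M)$ is a symplectic groupoid which integrates $M$
and has connected, simply connected $\s$-fibers. Up to isomorphism, it is
the only one.
\end{theorem}

It remains to relate a given integration to $\Sigma(M)$. This is done by
two standard lemmas, from \cite{CDW} and \cite[Section 1]{CF03}
respectively. We write $\overrightarrow{\zeta}$ for the right-invariant
vector field defined by a section $\zeta$ of the Lie algebroid
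$A=\Ker d\s|_M$ of a Lie groupoid, and $R_g$ for right multiplication.
We identify $M$ with the units.

\begin{lemma}\label{cdw}
If $(\G,\omega)$ integrates $M$, then
$\sigma(\zeta)=\omega(\zeta,\cdot)|_{TM}$ defines a Lie algebroid
isomorphism $\sigma:A\to T^*M$, and
$i_{\overrightarrow{\zeta}}\omega=\t^*\sigma(\zeta)$.
\end{lemma}

\begin{proof}
Since the graph of $m$ is Lagrangian, \eqref{mult} holds and
$\dim\G=2n$. Let $W\in T_g\G$. At the pair $(1_{\t(g)},g)$ we have
$dm(\zeta,0)=\overrightarrow{\zeta}(g)$ and $dm(d\t(W),W)=W$. Evaluating
\eqref{mult} on these two vectors gives the stated formula. It shows that
$\sigma$ is injective, hence bijective, and that $X_{f\circ\t}$ is the
right-invariant vector field defined by $\sigma^{-1}(df)$. As $\t$ is
Poisson, $d\t(X_{f\circ\t})=X_f$ and
$[X_{f\circ\t},X_{h\circ\t}]=X_{\{f,h\}\circ\t}$. So $\sigma^{-1}$
preserves the anchor and the brackets of exact forms. By the Leibniz rule
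it preserves all brackets.
\end{proof}

\begin{lemma}\label{endpoint}
Let $\G$ be a Lie groupoid with Lie algebroid $T^*M$. There is a groupoid
morphism $F:\Sigma(M)\to\G$ such that $F\circ q$ is smooth and
\begin{equation}\label{dF}
d(F\circ q)_{\zero_x}(v,\xi)=(v(0),\hat\xi\,)\in T_xM\oplus T_x^*M
=T_{1_x}\G.
\end{equation}
It is bijective if and only if the $\s$-fibers of $\G$ are connected and
simply connected.
\end{lemma}

\begin{proof}
For each $a\in P$ there is a unique $C^2$ path $g$ in an $\s$-fiber which
starts at a unit and satisfies $dR_{g^{-1}}(\dot g)=a$. Namely, if
$a=T_H\zero_x$, then $g$ is the integral curve of
$\overrightarrow{dH_t}$ through $1_x$. It exists on all of $I$, because
the local integral curves passing through $1_{\gamma(t)}$ at time $t$ can
be joined by right multiplications. The end point $g(1)$ depends smoothly
on $a$, and linearizing at $\zero_x$ gives the right-hand side of
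\eqref{dF}.

For a $C^1$ family $a_\eps$ with fixed source, put
$b=dR_{g^{-1}}(\partial_\eps g)$. Then $(a,b)$ solves \eqref{hom}: the
last equation is the structure equation of the coframe dual to the
fields $\overrightarrow{dx^i}$, whose brackets are given by
$[dx^i,dx^j]=d\Pi^{ij}$. As in Proposition \ref{plaques}, $a_\eps$ is a
cotangent homotopy if and only if $g(\eps,1)$ is constant. So the
$\s$-fiber of $\Sigma(M)$ over $x$ is the set of paths in the $\s$-fiber
of $\G$ which start at $1_x$, modulo homotopy with fixed end points. We
set $F(q(a))=g(1)$. This is a morphism, because $a_1\cdot a_0$
corresponds to the path $g_0(t)$ followed by $g_1(t)g_0(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The map $\exp_\nabla$ sends different fibers of $T^*M$ to different
$\s$-fibers. So it is injective on a neighborhood of the zero section as
soon as it is injective near each $0_x$: fix a norm, and take a union of
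small ball bundles over small open sets. By Lemma \ref{exp} and
Propositions \ref{key} and \ref{smooth}, each of (iii), (iv) and (v) is
therefore equivalent to the validity of \eqref{star} for all $x$.

Proposition \ref{symplectic} shows that (iii) implies (i), and Lemma
\ref{cdw} shows that (i) implies (ii). If (ii) holds, then by \eqref{dF}
the differential of $F\circ\exp_\nabla=(F\circ q)\circ E$ at $0_x$ is the
identity. So $\exp_\nabla$ is injective near $0_x$, and (iv) holds. The
five conditions are thus equivalent.

Assume that they hold, and let $(\G,\omega_\G)$ integrate $M$. We
identify the Lie algebroids of $\G$ and $\Sigma(M)$ with $T^*M$ by Lemma
\ref{cdw}. For $V=(v,\xi)$ with $v(0)=0$, formula \eqref{form} gives
$\sigma(dq(V))=\hat\xi$. So, by \eqref{dF}, the smooth morphism
$F:\Sigma(M)\to\G$ induces the identity of $T^*M$. It therefore matches
right-invariant vector fields, and it is a local diffeomorphism.

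First take $\G=\Sigma(M)$. Its $\s$-fibers are connected, since the paths
$t\mapsto r\,a(rt)$, $r\in I$, join $\zero_{\s(a)}$ to $a$. Every arrow
is then reached from a unit by flows of right-invariant vector fields, so
$F$ is the identity. By Lemma \ref{endpoint}, the $\s$-fibers of
$\Sigma(M)$ are simply connected.

Now take any $\G$ with connected, simply connected $\s$-fibers. Then $F$
is bijective, hence an isomorphism of Lie groupoids. By Lemma \ref{cdw},
the kernel of the closed form $F^*\omega_\G-\omega$ contains $\Ker d\s$.
This form is therefore the pull-back by $\s$ of its restriction to the
units. That restriction vanishes by \eqref{mult}, so
$F^*\omega_\G=\omega$.
\end{proof}

\end{document}
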